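\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\Dom}{\operatorname{Dom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Absolute Continuity Criterion\\ in the Local Malliavin Calculus for L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le\'on, Sol\'e, Utzet and Vives constructed a family of closable derivative operators for an arbitrary L\'evy process, and showed that a functional has an absolutely continuous law on the set where one of its derivatives is not zero. We give a short proof of this theorem, the construction included. The criterion is proved first, and the consistency and closability of the operators follow by applying it to the functional $0$. We also give direct proofs of the applications to equations with pure jump noise.
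\end{abstract}

\section{Introduction}

A functional of a jump process can be differentiated with respect to the sizes of the jumps or with respect to their times. The first choice, made by Bismut \cite{Bis} and by Bichteler, Gravereaux and Jacod \cite{BGJ}, needs a regular L\'evy measure. The second needs no regularity. It was used by Carlen and Pardoux \cite{CP} for the Poisson process, and later, for stochastic equations, by Nourdin and Simon \cite{NS}, Kulik \cite{Ku} and Bally and Cl\'ement \cite{BC}, among others.

Le\'on, Sol\'e, Utzet and Vives \cite{LSUV} combined the Carlen--Pardoux derivative and the Brownian one in a family of operators $D^{\Lambda,k}$, indexed by a set $\Lambda$ of jump sizes and a weight $k$. Their main result is that, for every L\'evy process, these operators are well defined and closable, and that each $F\in\Dom D^{\Lambda,k}$ has an absolutely continuous law on the set
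\[
\Big\{\int_0^T (D^{\Lambda,k}_tF)^2\,dt>0\Big\}.
\]
This is Theorem \ref{th:main} below. It gathers Propositions 3.4, 3.5 and 3.11 and the closability in Corollary 3.9 of \cite{LSUV}; our numbering is that of the arXiv version.

The usual route to such a theorem is that of Bouleau and Hirsch \cite{BH}; see also \cite{Nu}. One checks that the derivative of a smooth functional does not depend on how it is written, proves an integration by parts formula, deduces closability, and extends the chain rule to the closure. Then one approximates the indicator of a null set and uses that the operator is closed. The last step is short, and most of the work comes before it. In \cite{LSUV} that work involves the chaos expansion, mollifiers, truncation of the L\'evy measure, and two computations conditional on the number of jumps.

Here the order is reversed. We prove the criterion for any limit $(F,U)$ of pairs $(F_n,D^{\Lambda,k}F_n)$, before knowing that $U$ is determined by $F$. Since the set $\{0\}$ is Lebesgue null, $F=0$ then forces $U=0$. Thus consistency and closability need no proofs of their own, and no chain rule for the closure is used. The only computation is the integration by parts formula. By Mecke's formula, its jump part is the integral of the derivative of a function that vanishes at $0$ and at $T$, whether or not the L\'evy measure is finite.

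The ingredients are classical. Integration by parts on Poisson space is studied in \cite{AKR}, and deriving such formulas from Mecke's is a known device; see for instance \cite[Lemma 3.3]{Wa}. Differentiating with respect to an added point is the principle of the lent particle method of Bouleau and Denis \cite{BD}. Reading the density of a weighted image measure from an integration by parts goes back to Malliavin; see \cite[Section 2.1]{Nu} and \cite{Bo}. Our contribution is an arrangement of these ideas that makes the other steps unnecessary.

In \cite{LSUV} the criterion is applied to the equations
\begin{align}
Z_t&=x+\int_0^tf(Z_s)\,ds+\int_{[0,t]\times\R_0}h(y)\,dN(s,y),\label{eq:add}\\
Z_t&=x+\int_0^tf(Z_s)\,ds+\int_{[0,t]\times\R_0}h(y)g(Z_{s-})\,dN(s,y),\label{eq:mult}
\end{align}
after developing a calculus of multiple integrals in order to differentiate $Z_T$. We obtain these results (Theorems 5.4, 5.5 and 5.7 there) directly, by moving one jump. That idea is taken from Nourdin and Simon \cite{NS}, whose treatment of \eqref{eq:add} is the most elementary one we know. They select a jump by a localization argument, disintegrate the probability along its time, and differentiate the flow. With Mecke's formula we can sum over all the jumps, so nothing has to be selected or localized, and Gronwall's inequality replaces the derivative of the flow. The remaining application in \cite{LSUV}, Theorem 5.1, combines the criterion with the classical Brownian derivative of a diffusion, and we do not revisit it.

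Section 2 fixes the notation. Section 3 contains the proof of the main theorem, and Section 4 treats equations \eqref{eq:add} and \eqref{eq:mult}.

\section{Preliminaries}

Let $X=\{X_t,\ 0\le t\le T\}$ be a L\'evy process with triplet $(\gamma,\sigma,\nu)$ on $(\Omega,\mathcal F,\Prob)$, where $\mathcal F$ is the completed $\sigma$-field generated by $X$. Write $\lambda$ for the Lebesgue measure, $\langle\cdot,\cdot\rangle$ for the integral of a product over $[0,T]$, and
\[
\R_0=\R\setminus\{0\},\qquad Q=[0,T]\times\R_0,\qquad m=\lambda\otimes\nu .
\]
The Gaussian part $\sigma W$ of $X$ and its jump measure $N$ are independent and generate $\mathcal F$. The latter is a Poisson random measure on $Q$ with intensity $m$, and $\widetilde N=N-m$. Put $W(g)=\int_0^Tg\,dW$ and $\mu(dt,dy)=dt\,\delta_0(dy)+dt\,y^2\nu(dy)$. Then
\[
M(h)=\sigma W(h(\cdot,0))+\int_Q y\,h(s,y)\,d\widetilde N(s,y)
\]
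defines a continuous linear map from $L^2(\mu)$ to $L^2(\Omega)$.

We use two textbook identities. The first is the Gaussian integration by parts: for $g,u_1,\dots,u_n\in L^2([0,T])$ and $f\in C^1_b(\R^n)$,
\begin{equation}\label{eq:gauss}
\E\big[f(W(u_1),\dots,W(u_n))\,W(g)\big]=\sum_{i=1}^n\langle u_i,g\rangle\,\E\big[\partial_if(W(u_1),\dots,W(u_n))\big].
\end{equation}
It is a one-dimensional statement, because for $\langle g,g\rangle=1$ the vector with entries $W(u_i)-\langle u_i,g\rangle W(g)$ is independent of $W(g)$.

The second is Mecke's formula (\cite{Me}, \cite[Theorem 4.1]{LP}):
\begin{equation}\label{eq:mecke}
\E\int_QH(N,s,y)\,dN(s,y)=\E\int_QH(N+\delta_{(s,y)},s,y)\,dm(s,y).
\end{equation}
It holds for measurable $H\ge0$, hence also when $|H|$ is bounded by a function in $L^1(m)$. By independence, $H$ may depend on $W$ too. For finite $m$ the formula amounts to $n/n!=1/(n-1)!$ in the series defining the Poisson law. In general one cuts $Q$ into sets of finite measure and, for each of them, conditions on the points outside it.

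To apply \eqref{eq:mecke} we regard $M(h)$ as a function of $N$. We define its jump part as the limit of the integrals over $\{|y|>\varepsilon_j\}$, where $\varepsilon_j\downarrow0$ is a fixed sequence along which they converge a.s., and as $0$ where there is no limit. A new point $(s,y)$ adds $yh(s,y)$ to all but finitely many of these integrals. So, almost surely,
\begin{equation}\label{eq:shift}
M(h)(N+\delta_{(s,y)})=M(h)(N)+y\,h(s,y)\qquad\text{for all }(s,y)\in Q.
\end{equation}

\section{The derivative operators}

\subsection{Definition and integration by parts}

We recall the definitions of \cite{LSUV}. The symbol $\partial_s$ denotes the derivative in time. Call $h\in L^2(\mu)$ \emph{admissible} if $h(\cdot,y)\in C^1([0,T])$ for $y\ne0$ and $y\,\partial_sh\in L^2(m)$. The class $\mathcal S$ of smooth random variables consists of all
\begin{equation}\label{eq:smooth}
F=f(M(\bh)),\qquad M(\bh)=(M(h_1),\dots,M(h_n)),
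\end{equation}
with $n\ge1$, $f\in C_b^\infty(\R^n)$ and $h_1,\dots,h_n$ admissible. The class $\mathcal K$ of weights consists of the bounded functions $k$ on $Q$ such that $k$ and $\partial_sk$ belong to $L^1(m)\cap L^2(m)$. It is enough that $k(\cdot,y)$ be absolutely continuous for $\nu$-a.e.\ $y$, which is the case if it is differentiable everywhere with an integrable derivative.

\begin{definition}\label{def:D}
Let $\Lambda\in\mathcal B(\R)$, $k\in\mathcal K$ and $e_s(t)=\frac sT-\1_{[0,s]}(t)$. For $F$ as in \eqref{eq:smooth} and $t\in[0,T]$, set
\[
D^{\Lambda,k}_tF=\nabla f(M(\bh))\cdot\Big(\1_\Lambda(0)\,\sigma\bh(t,0)+\int_Q\1_\Lambda(y)\,k(s,y)\,e_s(t)\,y\,\partial_s\bh(s,y)\,dN(s,y)\Big).
\]
\end{definition}

We fix $\Lambda$ and $k$ and write $D=D^{\Lambda,k}$. The function $q=|k\,y\,\partial_s\bh|$ is in $L^2(m)$ because $k$ is bounded, and in $L^1(m)$ by the Cauchy--Schwarz inequality. Hence
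\[
\E\Big[\Big(\int_Qq\,dN\Big)^2\Big]=\int_Qq^2\,dm+\Big(\int_Qq\,dm\Big)^2<\infty .
\]
Since $|e_s|\le1$, the integral in the definition converges absolutely and $DF\in L^2([0,T]\times\Omega)$.

Until Theorem \ref{th:main}, an element of $\mathcal S$ comes with a chosen expression \eqref{eq:smooth}, and $DF$ is computed from it. If $F,G\in\mathcal S$ and $\varphi\in C_b^\infty(\R)$, then $F-G$ and $\varphi(F)G$ have obvious expressions, for which ordinary calculus gives
\begin{equation}\label{eq:rules}
D(F-G)=DF-DG,\qquad D\big(\varphi(F)G\big)=\varphi'(F)\,G\,DF+\varphi(F)\,DG .
\end{equation}

\begin{lemma}\label{le:total}
If $V\in L^1(\Omega)$ and $\E[VG]=0$ for every $G\in\mathcal S$, then $V=0$.
\end{lemma}

\begin{proof}
Taking sines and cosines, we get $\E[Ve^{iM(h)}]=0$ for admissible $h$. The admissible functions are dense in $L^2(\mu)$, since they include the sums of products $p(t)u(y)$ with $p$ a polynomial and $u\in L^2(\delta_0+y^2\nu)$. So the equality holds for all $h\in L^2(\mu)$. By linearity of $M$ and uniqueness of Fourier transforms, $\E[V\mid M(h_1),\dots,M(h_n)]=0$ for all $h_1,\dots,h_n\in L^2(\mu)$. The variables $M(h)$ generate $\mathcal F$, because they include every $\sigma W_t$ and every $\widetilde N(C)$ with $m(C)<\infty$. Hence $V=0$.
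\end{proof}

\begin{proposition}\label{pr:ibp}
For every bounded measurable $g$ on $[0,T]$ there is $\xi_g\in L^2(\Omega)$ such that
\begin{equation}\label{eq:ibp}
\E\langle DF,g\rangle=\E[F\xi_g],\qquad F\in\mathcal S.
\end{equation}
\end{proposition}

\begin{proof}
The function $w(s)=\langle e_s,g\rangle=\frac sT\int_0^Tg-\int_0^sg$ is Lipschitz, and $w(0)=w(T)=0$. Put $v(s,y)=\1_\Lambda(y)k(s,y)w(s)$, so that $\partial_sv\in L^1(m)\cap L^2(m)$. Let $\kappa=1$ if $0\in\Lambda$ and $\sigma\neq0$, let $\kappa=0$ otherwise, and set
\[
\xi_g=\kappa W(g)-\int_Q\partial_sv\,dN .
\]
For $F=f(M(\bh))$, Fubini's theorem gives
\begin{align*}
\langle DF,g\rangle-F\xi_g
={}&\kappa\Big(\nabla f(M(\bh))\cdot\langle\sigma\bh(\cdot,0),g\rangle-f(M(\bh))\,W(g)\Big)\\
&+\int_Q\Big(v\,y\,\partial_s\bh\cdot\nabla f(M(\bh))+\partial_sv\,f(M(\bh))\Big)\,dN .
\end{align*}
The first term has mean zero by \eqref{eq:gauss}, applied conditionally on $N$. In the second, the integrand is bounded by a constant times $q+|\partial_sv|\in L^1(m)$. By \eqref{eq:mecke} and \eqref{eq:shift}, its mean is
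\[
\E\int_{\R_0}\int_0^T\frac{\partial}{\partial s}\Big[v(s,y)\,f\big(M(\bh)+y\,\bh(s,y)\big)\Big]\,ds\,\nu(dy),
\]
and this is zero because $v(0,y)=v(T,y)=0$.
\end{proof}

\subsection{Absolute continuity and closability}

A random variable $F$ is said to be \emph{absolutely continuous on} $A\in\mathcal F$ if $\Prob(\{F\in B\}\cap A)=0$ for every Borel set $B$ with $\lambda(B)=0$.

\begin{proposition}\label{pr:null}
Let $F_n\in\mathcal S$ be such that $F_n\to F$ in probability and $DF_n\to U$ in $L^1([0,T]\times\Omega)$. If $B$ is a Borel set with $\lambda(B)=0$, then $U=0$ a.e.\ on $[0,T]\times\{F\in B\}$.
\end{proposition}

\begin{proof}
We may assume that $B$ is bounded. Fix $G\in\mathcal S$ and a bounded measurable $g$, and put $H=G\xi_g-\langle DG,g\rangle\in L^1(\Omega)$. Let $\psi\in C_c^\infty(\R)$ and $\varphi(x)=\int_{-\infty}^x\psi(a)\,da$. By \eqref{eq:rules}, formula \eqref{eq:ibp} for $\varphi(F_n)G$ reads
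\[
\E\big[\psi(F_n)\,G\,\langle DF_n,g\rangle\big]=\E\big[\varphi(F_n)H\big].
\]
Here $\psi(F_n)G$ and $\varphi(F_n)$ are uniformly bounded and converge in probability, and $\langle DF_n,g\rangle$ converges in $L^1(\Omega)$. Passing to the limit and using Fubini's theorem,
\begin{equation}\label{eq:key}
\E\big[\psi(F)\,G\,\langle U,g\rangle\big]=\E\big[\varphi(F)H\big]=\int_\R\psi(a)\,\E\big[H\1_{\{F>a\}}\big]\,da .
\end{equation}
On a bounded open interval containing $B$, the two ends of \eqref{eq:key} are integrals of $\psi$ against finite signed measures. These measures must coincide, and evaluating them on $B$ gives
\[
\E\big[\1_B(F)\,G\,\langle U,g\rangle\big]=0 .
\]
As $G$ is arbitrary, Lemma \ref{le:total} yields $\1_B(F)\langle U,g\rangle=0$ a.s. To conclude, take $g=\1_{[0,r]}$ for all rational $r\in[0,T]$.
\end{proof}

\begin{theorem}[Le\'on, Sol\'e, Utzet and Vives]\label{th:main}
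Let $X$ be any L\'evy process, $\Lambda\in\mathcal B(\R)$, $k\in\mathcal K$ and $D=D^{\Lambda,k}$.
\begin{enumerate}
\item The class $\mathcal S$ is dense in $L^2(\Omega)$, the derivative $DF$ does not depend on the expression of $F\in\mathcal S$, and $D$ is closable from $L^2(\Omega)$ to $L^2([0,T]\times\Omega)$.
\item Let $F$ belong to the domain $\Dom D$ of the closure, and let $A\in\mathcal F$. If $\int_0^T(D_tF)^2\,dt>0$ a.s.\ on $A$, then $F$ is absolutely continuous on $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Density follows from Lemma \ref{le:total}. Proposition \ref{pr:null} with $F=0$ and $B=\{0\}$ says that $F_n\to0$ and $DF_n\to U$ imply $U=0$. For a constant sequence, equal to the difference of two expressions of the same variable, this shows that $D$ is well defined. For a general sequence it is closability.

If $F\in\Dom D$, the proposition applies with $U=DF$. So, when $\lambda(B)=0$, we have $\int_0^T(D_tF)^2\,dt=0$ a.s.\ on $\{F\in B\}$, and therefore $\Prob(\{F\in B\}\cap A)=0$.
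\end{proof}

\section{Absolute continuity for stochastic differential equations}

The results of this section rest only on Mecke's formula and the following fact about real functions.

\begin{lemma}\label{le:real}
Let $\phi:[0,T]\to\R$ be any function and let $\lambda(B)=0$. The set of $s\in[0,T)$ such that
\[
\phi(s)\in B\qquad\text{and}\qquad\liminf_{r\downarrow s}\frac{|\phi(r)-\phi(s)|}{r-s}>0
\]
is Lebesgue null.
\end{lemma}

\begin{proof}
This set is the union of the sets $C_n$ of those $s\in[0,T)$ such that $\phi(s)\in B$ and $r-s\le n|\phi(r)-\phi(s)|$ whenever $s<r\le(s+\frac1n)\wedge T$. If $I$ is an interval of length $1/n$, then $\phi$ is injective on $C_n\cap I$ with an $n$-Lipschitz inverse. So $C_n\cap I$ is a Lipschitz image of a subset of $B$, and it is null.
\end{proof}

In both equations below, $f$ has a Lipschitz constant $L$. They are solved path by path, and the solution $Z$ is c\`adl\`ag and is a measurable function of $N$. Let $Z^{s,y}$ be the solution for $N+\delta_{(s,y)}$; it equals $Z$ on $[0,s)$. Given $y$ and $s<r$, we write
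\[
\Delta_t=Z^{s,y}_t-Z^{r,y}_t .
\]
If the two solutions have the same jumps on $(r,T]$, then $\Delta$ is absolutely continuous on $[r,T]$ and $|\Delta'|\le L|\Delta|$ a.e. In that case Gronwall's inequality, run backwards from $T$, gives
\begin{equation}\label{eq:gronwall}
|\Delta_T|\ge e^{-LT}|\Delta_r| .
\end{equation}

\subsection{Additive noise and a monotone drift}

Consider equation \eqref{eq:add} with $f$ Lipschitz and $h\in L^1(\nu)$. The event in the next statement already appears in the proof of Theorem B of \cite{NS}.

\begin{proposition}\label{pr:add}
The variable $Z_T$ is absolutely continuous on
\[
A=\{f(Z_s)\ne f(Z_{s-})\ \text{for some }s\in(0,T]\}.
\]
\end{proposition}

\begin{proof}
Let $B$ be a null Borel set. We have $\1_A\le\int_Q\1_{\{f(Z_s)\ne f(Z_{s-})\}}\,dN(s,y)$, and $Z^{s,y}_{s-}=Z_{s-}=Z_s$ except for countably many $s$. So \eqref{eq:mecke} gives
\[
\Prob(\{Z_T\in B\}\cap A)\le\E\int_{\R_0}\int_0^T\1_B(Z_T^{s,y})\,\1_{\{f(Z^{s,y}_s)\ne f(Z_s)\}}\,ds\,\nu(dy).
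\]
Fix $\omega$ and $y$, and let $s<r$. By time $r$ both $Z^{s,y}$ and $Z^{r,y}$ have received the extra jump $h(y)$, so their noise terms cancel on $[r,T]$. Thus \eqref{eq:gronwall} holds and, by right continuity,
\[
\frac{\Delta_r}{r-s}=\frac1{r-s}\int_s^r\big(f(Z^{s,y}_u)-f(Z_u)\big)\,du\longrightarrow f(Z^{s,y}_s)-f(Z_s)\qquad\text{as }r\downarrow s .
\]
Lemma \ref{le:real}, with $\phi(s)=Z^{s,y}_T$, now shows that the integral in $s$ is zero.
\end{proof}

\begin{theorem}\label{th:add}
In equation \eqref{eq:add}, let $f$ be Lipschitz, and let $h\in L^1(\nu)$ satisfy $h(y)\ne0$ for all $y\in\R_0$.
\begin{enumerate}
\item If $f$ is strictly monotone, then $Z_T$ is absolutely continuous on $\{N(Q)\ge1\}$.
\item If $\nu(\R_0)=\infty$ and $f$ is strictly monotone on a neighborhood of $x$, then $Z_T$ is absolutely continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Almost surely, $Z_s-Z_{s-}=h(y)\neq0$ at every point $(s,y)$ of $N$. In the first case it follows that $A$ occurs as soon as $N$ has a point. In the second, right continuity keeps $Z_s$ and $Z_{s-}$ in the given neighborhood for all small $s$, and $N$ has points at arbitrarily small times. Hence $\Prob(A)=1$.
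\end{proof}

\begin{remark}
Monotonicity is strict in the definition of \cite{NS} and in the proofs of \cite{LSUV}, and it has to be. Take $f=0$, $x=0$ and $h(y)=y$. For $\nu=\delta_1$, the variable $Z_T$ is an integer. For $\nu=\sum_{n\ge1}\delta_{1/n!}$ we have $\E\exp(2\pi i\,j!\,Z_T)\to1$ as $j\to\infty$, so $Z_T$ has no density; see \cite{Ku}.
\end{remark}

\subsection{Multiplicative noise and a Wronskian condition}

\begin{theorem}\label{th:mult}
In equation \eqref{eq:mult}, let $\nu$ be finite, let $f$ be twice differentiable and $g$ differentiable, and let $h,g,g',f',f''$ be bounded. Assume that
\begin{equation}\label{eq:wron}
\big|h(y)\,(g'f-f'g)(z)\big|>\tfrac12\|f''\|_\infty\|h\|_\infty^2\|g\|_\infty^2,\qquad z\in\R,\ y\in\R_0 .
\end{equation}
Then $Z_T$ is absolutely continuous on $\{N(Q)\ge1\}$.
\end{theorem}

\begin{proof}
Let $B$ be a null Borel set. Let $\tau$ be the time of the last point of $N$, with $\tau=0$ if there is none. Since $\1_{\{N(Q)\ge1\}}=\int_Q\1_{\{N((s,T]\times\R_0)=0\}}\,dN(s,y)$ a.s., formula \eqref{eq:mecke} gives
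\[
\Prob\big(Z_T\in B,\ N(Q)\ge1\big)=\E\int_{\R_0}\int_\tau^T\1_B(Z^{s,y}_T)\,ds\,\nu(dy).
\]
Fix $\omega$ and $y$, put $J(z)=z+h(y)g(z)$, and let $\tau<s<r\le T$. Neither $Z^{s,y}$ nor $Z^{r,y}$ jumps after $r$, so \eqref{eq:gronwall} holds. Moreover
\[
\Delta_r=J(Z_s)+\int_s^rf(Z^{s,y}_u)\,du-J(Z_r),
\]
and $Z'=f(Z)$ on $(\tau,T]$. Writing $z=Z_s$ and using Taylor's formula, we get for some $\zeta\in\R$
\[
\lim_{r\downarrow s}\frac{\Delta_r}{r-s}=f(J(z))-J'(z)f(z)=-h(y)(g'f-f'g)(z)+\tfrac12f''(\zeta)\,h(y)^2g(z)^2 .
\]
This is not zero, by \eqref{eq:wron}. Hence the integral in $s$ vanishes by Lemma \ref{le:real}.
\end{proof}

The use of the last jump follows \cite{LSUV}, and the quantity $f\circ J-J'f$ also governs the nondegeneracy condition of \cite{BC}.

\begin{remark}
We did not need to know whether $Z_T\in\Dom D$. That question is delicate when a functional depends on the order of jumps of different sizes. Take $\sigma=0$, $\nu=\delta_1+\delta_2$, $\Lambda=\{1,2\}$ and $k(s,y)=\1_{\{1\}}(y)$. Let $F$ be the number of pairs formed by a jump of size $1$ and a later jump of size $2$. If $F$ were in $\Dom D$, then $DF=0$ by Theorem \ref{th:main}, since $F$ is an integer. Then \eqref{eq:ibp}, which extends to $\Dom D$, would give $\E[F\xi_g]=0$. But \eqref{eq:mecke} gives
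\[
\E[F\xi_g]=-\int_0^Tw'(s)\,(\E F+T-s)\,ds=-\int_0^Tw(s)\,ds,
\]
which equals $T^2/8$ for $g=\1_{[0,T/2]}$. So this double integral, whose kernel is constant in time on the simplex, is not in $\Dom D$. The auxiliary Theorem 4.7 in the arXiv version of \cite{LSUV} therefore needs a further hypothesis. None of the proofs above depends on it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKR} S. Albeverio, Yu. G. Kondratiev and M. R\"ockner, Analysis and geometry on configuration spaces. \emph{J. Funct. Anal.} 154 (1998), 444--500.

\bibitem{BC} V. Bally and E. Cl\'ement, Integration by parts formula with respect to jump times for stochastic differential equations. arXiv:1004.3131.

\bibitem{BGJ} K. Bichteler, J.-B. Gravereaux and J. Jacod, \emph{Malliavin Calculus for Processes with Jumps}. Gordon and Breach, 1987.

\bibitem{Bis} J.-M. Bismut, Calcul des variations stochastique et processus de sauts. \emph{Z. Wahrsch. Verw. Gebiete} 63 (1983), 147--235.

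\bibitem{Bo} V. I. Bogachev, \emph{Differentiable Measures and the Malliavin Calculus}. American Mathematical Society, 2010.

\bibitem{BD} N. Bouleau and L. Denis, Dirichlet forms for Poisson measures and L\'evy processes: the lent particle method. arXiv:1301.6390.

\bibitem{BH} N. Bouleau and F. Hirsch, \emph{Dirichlet Forms and Analysis on Wiener Space}. De Gruyter, 1991.

\bibitem{CP} E. A. Carlen and \'E. Pardoux, Differential calculus and integration by parts on Poisson space. In \emph{Stochastics, Algebra and Analysis in Classical and Quantum Dynamics}, Kluwer, 1990, 63--73.

\bibitem{Ku} A. M. Kulik, Stochastic calculus of variations for general L\'evy processes and its applications to jump-type SDE's with non-degenerated drift. arXiv:math/0606427.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LSUV} J. A. Le\'on, J. L. Sol\'e, F. Utzet and J. Vives, Local Malliavin calculus for L\'evy processes and applications. \emph{Stochastics} 86 (2014); arXiv:1210.1156.

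\bibitem{Me} J. Mecke, Station\"are zuf\"allige Ma{\ss}e auf lokalkompakten Abelschen Gruppen. \emph{Z. Wahrsch. Verw. Gebiete} 9 (1967), 36--58.

\bibitem{NS} I. Nourdin and T. Simon, On the absolute continuity of L\'evy processes with drift. \emph{Ann. Probab.} 34 (2006), 1035--1051.

\bibitem{Nu} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, second edition. Springer, 2006.

\bibitem{Wa} F.-Y. Wang, Functional inequalities for weighted Gamma distribution on the space of finite measures. arXiv:1810.10387.

\end{thebibliography}

\end{document}
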